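\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{amscd,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[A one-sided Hovey correspondence]{A one-sided Hovey correspondence without weak idempotent completeness}
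\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Hovey's correspondence for an arbitrary exact or extriangulated category. Every Hovey triple determines a model structure, and this model structure is exact if and only if the cofibrant objects and the fibrant objects each form a weakly idempotent complete category. The ambient category need not be weakly idempotent complete. We deduce this from a more general correspondence which makes no assumption on the fibrations. On an exact category it classifies all model structures whose cofibrations are the admissible monomorphisms with cofibrant cokernel. The correspondences of Hovey and of Beligiannis and Reiten are its two extreme cases, and it also covers the left Bousfield localizations of exact model structures.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Hovey showed in~\cite{hovey} that an abelian model structure amounts to a triple $(\Q,\W,\R)$ of classes of objects such that $\W$ is thick and $(\Q,\W\cap\R)$ and $(\Q\cap\W,\R)$ are complete cotorsion pairs. These are now called Hovey triples. Gillespie extended the correspondence to weakly idempotent complete exact categories in Theorem~3.3 and Corollary~3.4 of~\cite{gillespie}; see also~\cite{stovicek}. Yang treated triangulated categories in~\cite{yang}. Nakaoka and Palu unified these results in Section~5 of~\cite{NP}, for weakly idempotent complete extriangulated categories, and theirs is the version used in current work such as~\cite{ren-fu}. All of these theorems share two hypotheses. The category is weakly idempotent complete, and both the cofibrations and the fibrations are compatible with the exact sequences. In this paper we remove the first hypothesis and half of the second.

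The first hypothesis cannot simply be deleted, since the maps that Hovey's recipe calls cofibrations may fail to be closed under retracts. We show that this is the only thing that goes wrong, and we determine exactly when it does. By Theorem~\ref{thm-hovey}, on \emph{any} extriangulated category the Hovey triples are in bijection with what we call compatible model structures. Their cofibrations and fibrations are the retracts of the expected ones. The exact model structures correspond to precisely those triples in which $\Q$ and $\R$ are weakly idempotent complete. These two conditions are independent, and together they are strictly weaker than weak idempotent completeness of the ambient category.

The second hypothesis excludes some basic examples. Beligiannis and Reiten, in Chapter~VIII of~\cite{BR}, built a model structure from a single cotorsion pair, and its fibrations need not be epimorphisms. Their correspondence was extended to weakly idempotent complete exact categories by Cui, Lu and Zhang~\cite{CLZ}, who showed that the pair must be hereditary, and to weakly idempotent complete extriangulated categories by Hu, Zhang, Zhang and Zhou~\cite{HZZZ}. In these results every object is fibrant. A left Bousfield localization of an abelian model structure need not belong to either family. What all these examples have in common is that the cofibrations are the admissible monomorphisms with cofibrant cokernel. Our main result, Theorem~\ref{thm-main}, classifies all such model structures on an exact category, in terms of objects and extensions only. On a general extriangulated category we also require trivial cofibrations to have trivial cones, which is automatic in the exact case. The classification uses an auxiliary subfunctor $\F$ of $\Ext^1$. The largest possible $\F$ gives Hovey's correspondence, and the smallest gives that of Beligiannis and Reiten. A different extension of the latter, in which cofibrations need not be monomorphisms, is given in~\cite{EHW} and is not covered here.

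By a \emph{model structure} we mean three classes of maps satisfying the two out of three, retract, lifting and factorization axioms. We do not assume that any limits or colimits exist, or that factorizations are functorial. We use freely the retract argument (Lemma~1.1.9 of~\cite{hovey-book}) and its consequence that the (trivial) cofibrations and (trivial) fibrations are characterized by their lifting properties. An object $X$ is \emph{trivial} if $0\to X$ is a weak equivalence. The \emph{triple} of a model structure is $(\Q,\W,\R)$, the classes of cofibrant, trivial and fibrant objects. For any triple of classes we write $\tQ=\Q\cap\W$ and $\tR=\R\cap\W$.

Section~\ref{sec-extri} introduces a one-sided version of complete cotorsion pairs and settles the question of retracts. Section~\ref{sec-left} proves the one-sided correspondence, and Section~\ref{sec-hovey} specializes it to Hovey triples. The proofs do not use any earlier form of Hovey's correspondence. Section~\ref{sec-examples} contains the applications and the examples.

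\section{Extriangulated categories}\label{sec-extri}

Throughout, $\A=(\A,\E,\mathfrak{s})$ is an extriangulated category in the sense of Definition~2.12 of~\cite{NP}. Each $\delta\in\E(C,A)$ is realized by a \emph{conflation} $A\xrightarrow{f}B\xrightarrow{g}C$, and we call $\delta$ its \emph{class}. Here $f$ is an \emph{inflation} with \emph{cone} $C$, and $g$ is a \emph{deflation} with \emph{cocone} $A$. For an exact category $\E=\Ext^1$, and these words mean short exact sequence, admissible monomorphism, cokernel, admissible epimorphism and kernel. We need only the following facts and their duals. They are the axioms together with Corollaries~3.6 and~3.12 and Propositions~3.7 and~3.15 of~\cite{NP}.

\begin{fact}\label{fact}
Let $A\xrightarrow{f}B\xrightarrow{g}C$ be a conflation of class $\delta$.
\begin{enumerate}
\item For each $X$ there is an exact sequence
\begin{multline*}
\Hom(X,A)\to\Hom(X,B)\to\Hom(X,C)\\
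\xrightarrow{t\mapsto t^*\delta}\E(X,A)\to\E(X,B)\to\E(X,C).
\end{multline*}
\item A \emph{morphism} to a conflation $A'\xrightarrow{f'}B'\xrightarrow{g'}C'$ of class $\delta'$ is a triple $(a,b,c)$ with $bf=f'a$, $cg=g'b$ and $a_*\delta=c^*\delta'$. Any two of $a,b,c$ satisfying the equation that relates them can be completed to a morphism. If two of $a,b,c$ are isomorphisms, so is the third. In particular, the cone and the class of an inflation are unique up to isomorphism.
\item Conflations are closed under isomorphisms and direct sums. We have $\delta=0$ if and only if $f$ is a split monomorphism, and the conflations of class $0$ are the split exact sequences.
\item If $h\colon B\to B'$ is an inflation with cone $D$ and class $\delta'$, then $hf$ is an inflation, say with cone $E$ and class $\delta''$. There is a conflation $C\xrightarrow{d}E\xrightarrow{e}D$ of class $g_*\delta'$ such that $d^*\delta''=\delta$ and $f_*\delta''=e^*\delta'$.
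\item If $q\colon C'\to C$ is a deflation, then there is a morphism $(1,b,q)$ from a conflation of class $q^*\delta$ to the given one in which $b$ is a deflation.
\end{enumerate}
\end{fact}

Let $\F$ be an additive subfunctor of $\E$. A conflation with class in $\F$ is an \emph{$\F$-conflation}, and we speak likewise of $\F$-inflations and $\F$-deflations. By Proposition~3.16 of~\cite{HLN} the following are equivalent: the $\F$-inflations are closed under composition; the $\F$-deflations are closed under composition; $(\A,\F,\mathfrak{s}|_{\F})$ is extriangulated. Such a subfunctor is called \emph{closed}. For a class of objects $\Q$ put
\[
\E_{\Q}(C,A)=\{\delta\in\E(C,A) : q^*\delta=0\text{ for all }q\colon Q\to C\text{ with }Q\in\Q\}.
\]
This subfunctor is closed, since its deflations are the deflations $p$ for which $\Hom(Q,p)$ is surjective for all $Q\in\Q$.

The next lemma is standard. Its last part is the saturation property of~\cite{HZZ}.

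\begin{lemma}\label{lem-basic}
Let $\F$ be a closed subfunctor of $\E$.
\begin{enumerate}
\item If $f\colon A\to B$ or $j\colon A\to W$ is an inflation, then so is $\binom{f}{j}\colon A\to B\oplus W$.
\item Let an inflation $f$ be a retract of an inflation $g$. Then the cone of $f$ is a retract of the cone of $g$, and if $g$ is an $\F$-inflation then so is $f$.
\item If $a_*\delta\in\F$ for an $\F$-inflation $a$, or $e^*\delta\in\F$ for an $\F$-deflation $e$, then $\delta\in\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry let $f$ be an inflation. Then $\binom{f}{j}=(f\oplus 1_W)\binom{1}{j}$, and $\binom{1}{j}$ is a split inflation with cone $W$.

(2) Let $\delta$ and $\delta'$ be the classes of $f$ and $g$. Complete the retract diagram to morphisms $(a,b,c)$ and $(a',b',c')$ of conflations with $a'a=1$ and $b'b=1$. Then $c'c$ is an isomorphism, and $\delta=a'_*a_*\delta=a'_*c^*\delta'$.

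(3) Let $f$ and $f'$ be inflations of classes $\delta$ and $a_*\delta$, and choose a morphism $(a,b,1)$ between their conflations. Then $bf=f'a$ is an $\F$-inflation, say of class $\epsilon$. Completing $(1,b)$ to a morphism $(1,b,c)$ gives $\delta=c^*\epsilon\in\F$. The other statement is dual.
\end{proof}

\subsection{Special pairs}

Let $\X$ be a class of objects. An \emph{$\X$-inflation} is an inflation with cone in $\X$. We call a map $p$ \emph{$\X$-special} if $\Hom(X,p)$ is surjective and $\E(X,p)$ is injective for all $X\in\X$. This condition is familiar from Wakamatsu's lemma. It will take the place of being a deflation whose cocone is orthogonal to $\X$.

\begin{lemma}\label{lem-special}
Let $\X$ be a class of objects.
\begin{enumerate}
\item A map is $\X$-special if and only if it has the right lifting property with respect to all $\X$-inflations.
\item A deflation with cocone $K$ is $\X$-special if and only if $\E(\X,K)=0$.
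\item If $(1,b,c)$ is a morphism of conflations and $c$ is $\X$-special, then so is $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p\colon E\to F$ be $\X$-special, let $A\xrightarrow{i}B\xrightarrow{y}X$ be a conflation of class $\delta$ with $X\in\X$, and suppose $pa=bi$. Then $p_*a_*\delta=b_*i_*\delta=0$. So $a_*\delta=0$, and $a=hi$ for some $h$. Now $(b-ph)i=0$, so $b-ph=cy$ for some $c\colon X\to F$. Writing $c=pc'$, the map $h+c'y$ is a lift.

Conversely, let $p$ have the lifting property and let $X\in\X$. Lifting against $0\to X$ shows that $\Hom(X,p)$ is surjective. Let $\delta\in\E(X,E)$ satisfy $p_*\delta=0$, and let $i$ be an inflation of class $\delta$. Then $p=bi$ for some $b$, and a lift in the square $p1_E=bi$ splits $i$. So $\delta=0$.

Part (2) is immediate from Fact~\ref{fact}(1). For (3), the morphism induces a commutative ladder between the exact sequences of Fact~\ref{fact}(1). Apply the four lemma to the first four columns and to the last four columns.
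\end{proof}

\begin{definition}\label{def-special}
A \emph{special pair} is a pair $(\X,\Y)$ of classes of objects, each closed under retracts, such that $\E(\X,\Y)=0$ and every object $A$ admits
\begin{enumerate}
\item a conflation $A\to Y\to X$ with $Y\in\Y$ and $X\in\X$, and
\item an $\X$-special map $X'\to A$ with $X'\in\X$.
\end{enumerate}
\end{definition}

If $\E(\X,A)=0$ then the conflation in (1) splits, so $\Y=\{A:\E(\X,A)=0\}$. If $A$ is a finite direct sum of objects of $\X$ then the map in (2) splits, so $\X$ is closed under finite direct sums. By Lemma~\ref{lem-special}(2), the \emph{complete cotorsion pairs} in the usual sense are exactly the special pairs for which the maps in (2) can be chosen to be deflations.

For complete cotorsion pairs the following factorization goes back to~\cite{hovey}; see also~\cite{stovicek,NP,MYZZ}.

\begin{proposition}\label{prop-factor}
Let $(\X,\Y)$ be a special pair. Every map factors as $pi$, where $i$ is an $\X$-inflation and $p$ is $\X$-special. If the pair is a complete cotorsion pair, then $p$ can be chosen to be a deflation with cocone in $\Y$. The maps having the left lifting property with respect to all $\X$-special maps are exactly the retracts of $\X$-inflations.
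\end{proposition}

\begin{proof}
Given $f\colon A\to B$, choose an inflation $j\colon A\to Y$ with $Y\in\Y$. Then $\binom{f}{j}$ is an inflation, say with cone $D$ and class $\delta$. Choose an $\X$-special map $q\colon X\to D$ with $X\in\X$. Realizing $q^*\delta$ gives a morphism of conflations
$$\begin{CD}
A @>i>> M @>>> X\\
@| @VVbV @VVqV\\
A @>\binom{f}{j}>> B\oplus Y @>>> D.
\end{CD}$$
By Lemma~\ref{lem-special}, both $b$ and the projection $B\oplus Y\to B$ are $\X$-special. Their composite $p$ is $\X$-special, and $f=pi$. If $q$ is a deflation, we may take $b$ to be one by Fact~\ref{fact}(5). Then $p$ is an $\X$-special deflation, so its cocone is in $\Y$. The last statement follows from Lemma~\ref{lem-special}(1) and the retract argument.
\end{proof}

\subsection{Retracts and weak idempotent completeness}

Suppose that $s\colon A\to B$ and $ts=1_A$. If $s$ has a cokernel $K$, then $B\cong A\oplus K$ with $s$ the inclusion and $t$ the projection. A class $\X$ closed under retracts and finite direct sums is therefore \emph{weakly idempotent complete}, as an additive category, if and only if every split monomorphism between objects of $\X$ has a cokernel in $\A$. We say that $\X$ \emph{has complements} if $s$ has a cokernel whenever $ts=1$ and $1-st$ factors through an object of $\X$. A class that has complements is weakly idempotent complete, and if $\A$ is weakly idempotent complete then every class has complements.

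Gillespie proved in Proposition~2.4 of~\cite{gillespie} that the admissible monomorphisms of an exact category are closed under retracts exactly when the category is weakly idempotent complete. A model structure only needs this for some of them, and the next result gives the precise condition.

\begin{proposition}\label{prop-retract}
For a special pair $(\X,\Y)$ the following are equivalent.
\begin{enumerate}
\item The $\X$-inflations are closed under retracts.
\item $\X$ has complements.
\end{enumerate}
If $(\X,\Y)$ is a complete cotorsion pair, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\X$ is weakly idempotent complete.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) $\Rightarrow$ (2). Suppose $ts=1$ and $e=1-st$ factors through an object of $\X$. Let $p$ be $\X$-special and let $pa=bs$. Then $be=pw$ for some $w$, and $h=at+we$ satisfies $hs=a$ and $ph=b$. By Proposition~\ref{prop-factor}, $s$ is a retract of an $\X$-inflation. So $s$ is a split inflation, and it has a cokernel.

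We know that (2) implies (3). It remains to deduce (1), either from (2) or from (3) and completeness. Let $f\colon A\to B$ be a retract of an $\X$-inflation. Factor $f=pi$ as in Proposition~\ref{prop-factor}, where $i\colon A\to M$ has cone $X\in\X$ and class $\delta$. Lifting gives $s\colon B\to M$ with $sf=i$ and $ps=1$. We claim that $s$ has a cokernel. Under (2) this holds because $(1-sp)i=0$, so that $1-sp$ factors through $X$. For a complete cotorsion pair we may choose $p$ to be a deflation. It is then split, and its cocone is a cokernel of $s$.

So the conflation of $i$ may be written
\[
A\xrightarrow{\binom{f}{0}}B\oplus K\xrightarrow{(u\ \,v)}X.
\]
The projection onto $K$ vanishes on $A$, so there is $r\colon X\to K$ with $ru=0$ and $rv=1$. Thus $K\in\X$. By (3) we may write $X=C\oplus K$ with $C\in\X$, where $v$ is the inclusion and $r$ the projection. The deflation becomes $u'\oplus 1_K$ for some $u'\colon B\to C$. Since $v^*\delta=0$, we have $\delta=(\delta',0)$ with $\delta'\in\E(C,A)$.

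Realize $\delta'$ by $A\xrightarrow{f'}B'\xrightarrow{g'}C$. Its direct sum with $0\to K\to K$ also realizes $\delta$. Hence there is an isomorphism $\phi\colon B'\oplus K\to B\oplus K$ with $\phi\binom{f'}{0}=\binom{f}{0}$ and $(u'\oplus1)\phi=g'\oplus 1$. The second equation says that the bottom row of the matrix $\phi$ is $(0\ \,1)$. So its entry $\phi_1\colon B'\to B$ is an isomorphism, and $f=\phi_1f'$ is an inflation with cone $C$.
\end{proof}

\section{Left compatible model structures}\label{sec-left}

\begin{definition}\label{def-left}
A model structure on $\A$ with triple $(\Q,\W,\R)$ is \emph{left compatible} if the following hold.
\begin{enumerate}
\item[(M1)] Every $\Q$-inflation is a cofibration.
\item[(M2)] Every map is a $\Q$-inflation followed by a trivial fibration.
\item[(M3)] Every $\Q$-inflation which is a weak equivalence has a trivial cone.
\end{enumerate}
\end{definition}

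Conditions (M1) and (M2) hold whenever the cofibrations are exactly the $\Q$-inflations. In an exact category (M3) follows from (M1), because a cokernel is a pushout and trivial cofibrations are stable under all pushouts that exist.

\begin{definition}\label{def-triple}
A triple $(\Q,\W,\R)$ of classes of objects is a \emph{left Hovey triple} if there is a closed subfunctor $\F$ with $\E_{\Q}\subseteq\F\subseteq\E$ such that the following hold.
\begin{enumerate}
\item[(H1)] $(\Q,\tR)$ is a special pair in $(\A,\E)$.
\item[(H2)] $(\tQ,\R)$ is a special pair in $(\A,\F)$.
\item[(H3)] If two terms of an $\F$-conflation are in $\W$, then so is the third.
\item[(H4)] An object $X$ is in $\W$ whenever every map from an object of $\Q$ to $X$ factors through an object of $\W$.
\end{enumerate}
\end{definition}

Condition (H4) implies that $\W$ is closed under retracts. We will see in Lemma~\ref{lem-W} that it is redundant when $(\Q,\tR)$ is a complete cotorsion pair.

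\begin{theorem}\label{thm-main}
Let $\A$ be any extriangulated category. Sending a model structure to its triple is a bijection from left compatible model structures to left Hovey triples. Given a left Hovey triple, with $\F$ as in Definition~\ref{def-triple}, the model structure is as follows.
\begin{enumerate}
\item The cofibrations are the retracts of $\Q$-inflations, and the trivial fibrations are the $\Q$-special maps.
\item The trivial cofibrations are the retracts of $\F$-inflations with cone in $\tQ$, and the fibrations are the maps that are $\tQ$-special in $(\A,\F)$.
\item A map $f\colon A\to B$ is a weak equivalence if and only if for some, equivalently every, inflation $j\colon A\to W$ with $W\in\W$, the map $\binom{f}{j}$ is an $\F$-inflation with cone in $\W$.
\end{enumerate}
One may always take $\F=\F_{\Q,\R}$, where $\F_{\Q,\R}(C,A)$ consists of the classes $\delta$ such that $r_*q^*\delta=0$ for all $q\colon Q\to C$ and $r\colon A\to R$ with $Q\in\Q$ and $R\in\R$.
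\end{theorem}

The theorem is the combination of Propositions~\ref{prop-construct} and~\ref{prop-converse} below. We first record what it says for exact categories.

\begin{corollary}\label{cor-exact}
Let $\A$ be any exact category. The model structures whose cofibrations are exactly the admissible monomorphisms with cofibrant cokernel are in bijection with the left Hovey triples in which $\Q$ has complements. If $\A$ is weakly idempotent complete, they are in bijection with all left Hovey triples.
\end{corollary}

\begin{proof}
These model structures are the left compatible ones in which the $\Q$-inflations are closed under retracts. Apply Theorem~\ref{thm-main} and Proposition~\ref{prop-retract}.
\end{proof}

\subsection{From triples to model structures}

\begin{lemma}\label{lem-W}
Let $(\Q,\W,\R)$ and a closed subfunctor $\F\supseteq\E_{\Q}$ satisfy \textup{(H1)--(H3)}.
\begin{enumerate}
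\item $\E(C,W)=\F(C,W)$ for all $C\in\A$ and $W\in\W$.
\item If $(\Q,\tR)$ is a complete cotorsion pair, then \textup{(H4)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (H2) there is an $\F$-conflation $W\xrightarrow{r}R\to T$ with $R\in\R$ and $T\in\tQ$. By (H3), $R\in\tR$. Hence $\E(C,R)=\E_{\Q}(C,R)\subseteq\F(C,R)$. So $r_*\delta\in\F$ for all $\delta\in\E(C,W)$, and Lemma~\ref{lem-basic}(3) applies.

(2) Every $X$ has a conflation $Y\to Q\xrightarrow{q}X$ with $Y\in\tR$ and $Q\in\Q$. It is an $\F$-conflation by (1), so $X\in\W$ if and only if $Q\in\tQ$. Since $q$ is $\Q$-special, it follows that every map from an object of $\Q$ to an object of $\W$ factors through an object of $\tQ$.

Now let $X$ be as in (H4). Then $q=ba$ with $a\colon Q\to T$ and $T\in\tQ$. Write $b=qb'$. As $q(1-b'a)=0$, the map $1-b'a$ factors through $Y$, and hence through some $T'\in\tQ$. So $Q$ is a retract of $T\oplus T'$. Thus $Q\in\tQ$ and $X\in\W$.
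\end{proof}

Fix a left Hovey triple and a subfunctor $\F$ as in Definition~\ref{def-triple}. Call an inflation \emph{acyclic} if it is an $\F$-inflation with cone in $\W$. We will test whether a map is a weak equivalence by first turning it into an inflation. This is in the spirit of localization at a biresolving subcategory, as in~\cite{NOS}.

\begin{lemma}\label{lem-acyclic}
Let $f\colon A\to B$ be an inflation.
\begin{enumerate}
\item Let $h\colon B\to B'$ be an inflation. If two of $f$, $h$ and $hf$ are acyclic, then so is the third.
\item Let $j\colon A\to W$ be any map with $W\in\W$. Then $f$ is acyclic if and only if $\binom{f}{j}$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the notation of Fact~\ref{fact}(4). The conflation $C\to E\xrightarrow{e}D$ of cones is an $\F$-conflation in all three cases. If $h$ is acyclic, this is because its class is $g_*\delta'$. If $f$ is acyclic, it follows from Lemma~\ref{lem-W}(1). By (H3), all three cones are in $\W$.

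It remains to see that the third class lies in $\F$. If $\delta,\delta'\in\F$, then $\delta''\in\F$ as $\F$ is closed. If $\delta''\in\F$, then $\delta=d^*\delta''\in\F$. In that case we also have $e^*\delta'=f_*\delta''\in\F$, so $\delta'\in\F$ by Lemma~\ref{lem-basic}(3).

(2) We have $\binom{f}{j}=(f\oplus1_W)\binom{1}{j}$. The split inflation $\binom{1}{j}$ is acyclic, and $f\oplus 1_W$ is acyclic if and only if $f$ is. Now apply (1).
\end{proof}

\begin{proposition}\label{prop-construct}
The classes of maps listed in Theorem~\ref{thm-main} form a left compatible model structure with triple $(\Q,\W,\R)$.
\end{proposition}

\begin{proof}
A \emph{test map} for $f\colon A\to B$ is a map $j\colon A\to W$ such that $W\in\W$ and $\binom{f}{j}$ is an inflation. Every inflation $A\to W$ with $W\in\W$ is a test map, and one exists by (H1). Call $f$ a \emph{weak equivalence} if $\binom{f}{j}$ is acyclic. This does not depend on the test map. Indeed, given two test maps $j$ and $j'$, Lemma~\ref{lem-acyclic}(2) compares both $\binom{f}{j}$ and $\binom{f}{j'}$ with the inflation having components $f,j,j'$. Taking $W=0$, we see that an inflation is a weak equivalence if and only if it is acyclic.

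\emph{Two out of three.} Let $f\colon A\to B$ and $g\colon B\to C$ have test maps $j\colon A\to W$ and $k\colon B\to W'$. Consider the inflations
\[
A\xrightarrow{\binom{f}{j}}B\oplus W\xrightarrow{\binom{g}{k}\oplus 1_W}C\oplus W'\oplus W.
\]
The first is acyclic exactly when $f$ is a weak equivalence, and the second exactly when $g$ is. Their composite has components $gf,kf,j$, so it is acyclic exactly when $gf$ is a weak equivalence. Apply Lemma~\ref{lem-acyclic}(1).

\emph{Retracts of weak equivalences.} Let $f\colon A\to B$ be a retract of a weak equivalence $g\colon A'\to B'$, by means of $A\xrightarrow{a}A'\xrightarrow{a'}A$ and $B\xrightarrow{b}B'\xrightarrow{b'}B$. Choose $\Q$-inflations $j\colon A\to Y$ and $j'\colon A'\to Y'$ with $Y,Y'\in\tR$. Since $\E(\Q,Y')=0$, there is $t\colon Y\to Y'$ with $tj=j'a$. The inflation $G\colon A'\to B'\oplus Y\oplus Y'$ with components $g,ja',j'$ is acyclic. The map $\binom{f}{j}$ is a retract of $G$, using $a$ and $a'$ on the sources and
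\[
\begin{pmatrix}b&0\\0&1\\0&t\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}b'&0&0\\0&1&0\end{pmatrix}
\]
on the targets. So $\binom{f}{j}$ is acyclic by Lemma~\ref{lem-basic}(2) and (H4).

\emph{$\Q$-special maps are weak equivalences.} Let $p\colon E\to F$ be $\Q$-special with test map $j$, and consider a conflation
\[
E\xrightarrow{\binom{p}{j}}F\oplus W\xrightarrow{(u\ \,v)}D
\]
of class $\delta$. Then $p_*\delta=0$. Let $q\colon Q\to D$ with $Q\in\Q$. Since $\E(Q,p)$ is injective, $q^*\delta=0$. Hence $\delta\in\E_{\Q}\subseteq\F$, and $q=ua+vb$ for some $a$ and $b$. Writing $a=pa'$ and using $up=-vj$, we get $q=v(b-ja')$. So $q$ factors through $W$, and $D\in\W$ by (H4).

\emph{The remaining axioms.} Let $\mathrm{Cof}$ and $\mathrm{TFib}$ be the classes in part (1) of Theorem~\ref{thm-main}, and $\mathrm{TCof}$ and $\mathrm{Fib}$ those in part (2). All four are closed under retracts. Proposition~\ref{prop-factor}, applied in $(\A,\E)$ and in $(\A,\F)$, gives the lifting and factorization properties for $(\mathrm{Cof},\mathrm{TFib})$ and for $(\mathrm{TCof},\mathrm{Fib})$. Clearly $\mathrm{TCof}\subseteq\mathrm{Cof}$ and $\mathrm{TFib}\subseteq\mathrm{Fib}$, and by the above $\mathrm{TCof}$ and $\mathrm{TFib}$ consist of weak equivalences.

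Conversely, let $f$ be a weak equivalence and write $f=pi$, with $i$ a $\Q$-inflation and $p\in\mathrm{TFib}$. Then $i$ is a weak equivalence, so it is acyclic and lies in $\mathrm{TCof}$. By the retract argument, $f$ is a retract of $i$ if $f\in\mathrm{Cof}$, and a retract of $p$ if $f\in\mathrm{Fib}$. So $\mathrm{TCof}$ and $\mathrm{TFib}$ are exactly the trivial cofibrations and the trivial fibrations. We thus have a model structure, and it satisfies (M1)--(M3).

Finally, $0\to X$ is a split inflation with cone $X$. So $X$ is trivial if and only if $X\in\W$, and by Lemma~\ref{lem-basic}(2) it is cofibrant if and only if $X\in\Q$. It is fibrant if and only if $\F(\tQ,X)=0$, which by (H2) means $X\in\R$.
\end{proof}

\subsection{From model structures to triples}

Now fix a left compatible model structure with triple $(\Q,\W,\R)$. Call a map $i\colon A\to B$ \emph{$\R$-monic} if every map from $A$ to a fibrant object factors through $i$. Trivial cofibrations are $\R$-monic. Part (2) of the next lemma is a case of the well-known two out of six property. We prove it because no limits are available.

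\begin{lemma}\label{lem-model}
The following hold.
\begin{enumerate}
\item If $i$ is a cofibration and $vi$ is a weak equivalence, then $i$ is $\R$-monic.
\item If $du$ is a trivial cofibration and $pd$ is a weak equivalence, then $u$, $d$ and $p$ are weak equivalences.
\item A $\Q$-inflation is a trivial cofibration if and only if it is $\R$-monic and has a trivial cone.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $vi=ts$ with $s$ a trivial cofibration and $t$ a trivial fibration. Lifting gives $h$ with $hi=s$. Since $s$ is $\R$-monic, so is $i$.

(2) Write $d=d''d'$ with $d'$ a trivial cofibration and $d''$ a fibration. Lifting $du$ against $d''$ in the square $d''(d'u)=1(du)$ gives $s$ with $d''s=1$. So $p$ is a retract of the weak equivalence $pd''$. Hence $p$, then $d$, and then $u$ are weak equivalences.

(3) One direction follows from (M3). For the other, let $A\xrightarrow{i}B\xrightarrow{y}T$ be a conflation with $i$ $\R$-monic and $T\in\tQ$. Choose trivial cofibrations $r\colon A\to R$ and $r'\colon B\to R'$ with fibrant targets. Then $r=vi$ and $r'i=\phi r$ for some $v$ and $\phi$. As $(r'-\phi v)i=0$, we can write $r'=\phi v+ty$. Consider
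\[
A\xrightarrow{i}B\xrightarrow{\binom{v}{y}}R\oplus T\xrightarrow{(\phi\ \,t)}R'.
\]
The composite of the first two maps is the direct sum of $r$ and $0\to T$, so it is a trivial cofibration. The composite of the last two is $r'$. By (2), $i$ is a weak equivalence.
\end{proof}

\begin{proposition}\label{prop-converse}
The triple $(\Q,\W,\R)$ is a left Hovey triple with respect to $\F=\F_{\Q,\R}$, and it determines the model structure among all left compatible ones.
\end{proposition}

\begin{proof}
By (M1), (M2) and the retract argument, the cofibrations are the retracts of $\Q$-inflations. So the trivial fibrations are the $\Q$-special maps. In the same way, using Lemma~\ref{lem-model}(3), the trivial cofibrations are the retracts of $\R$-monic $\tQ$-inflations. Hence the triple determines the model structure.

The classes $\Q$, $\W$ and $\R$ are closed under retracts. For $Y\in\tR$ the map $Y\to0$ is $\Q$-special, so $\E(\Q,Y)=0$. Applying (M2) to $A\to 0$ and $0\to A$ now gives (H1).

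Clearly $\F$ is an additive subfunctor containing $\E_{\Q}$, and $\F(\Q,\R)=0$. Let $A\xrightarrow{f}B\to C$ be a conflation of class $\delta$. Choose a trivial fibration $q\colon Q\to C$ with $Q\in\Q$, and realize $q^*\delta$ to obtain a morphism of conflations
\begin{equation}\label{eq-replace}
\begin{CD}
A @>i>> M @>>> Q\\
@| @VVpV @VVqV\\
A @>f>> B @>>> C.
\end{CD}
\end{equation}
By Lemma~\ref{lem-special}(3), $p$ is a trivial fibration. Every map from a cofibrant object to $C$ factors through $q$. So $\delta\in\F$ if and only if $r_*q^*\delta=0$ for all maps $r$ from $A$ to fibrant objects, that is, if and only if $i$ is $\R$-monic. In any two factorizations of $f$ as a cofibration followed by a trivial fibration, the two cofibrations factor through each other, by lifting. We conclude:
\begin{itemize}
\item[($*$)] If an inflation $f$ equals $pi$, with $i$ a cofibration and $p$ a trivial fibration, then $f$ is an $\F$-inflation if and only if $i$ is $\R$-monic.
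\end{itemize}

We show that $\F$ is closed. Let $f\colon A\to B$ and $g\colon B\to C$ be $\F$-inflations. Write $f=pi$, $gp=p'i'$ and $g=p''i''$, each as a cofibration followed by a trivial fibration. By ($*$), $i$ and $i''$ are $\R$-monic. Lifting $i'$ against $p''$ gives $w$ with $wi'=i''p$. Let $r\colon B\to R$ be a trivial cofibration with $R$ fibrant, and write $r=ui''$. Then $uwi'=rp$ is a weak equivalence, so $i'$ is $\R$-monic by Lemma~\ref{lem-model}(1). Hence $i'i$ is $\R$-monic, and $gf=p'(i'i)$ is an $\F$-inflation by ($*$).

By ($*$), the $\R$-monic $\tQ$-inflations are the $\F$-inflations with cone in $\tQ$. So the fibrations are the maps that are $\tQ$-special in $(\A,\F)$. Factoring $0\to A$ as a trivial cofibration followed by a fibration gives condition (2) of Definition~\ref{def-special} for $(\tQ,\R)$. For condition (1), take a trivial cofibration $A\to R$ with $R$ fibrant and factor it by (M2) as $A\to R_1\to R$. Then $R_1$ is fibrant, and the $\Q$-inflation $A\to R_1$ is a weak equivalence. So it is an $\F$-inflation with cone in $\tQ$. This proves (H2).

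For (H3), consider diagram~\eqref{eq-replace} for an $\F$-conflation. Since $p$ and $q$ are weak equivalences, it suffices to treat the top row, in which $i$ is $\R$-monic. By Lemma~\ref{lem-model}(3), $i$ is a weak equivalence if and only if $Q$ is trivial. So if $Q$ is trivial, then $A$ is trivial exactly when $M$ is. If $A$ and $M$ are trivial, then $i$ is a weak equivalence and $Q$ is trivial.

For (H4), suppose that a trivial fibration $Q\to X$ with $Q\in\Q$ factors through a trivial object. Lifting through a cofibrant replacement of that object, we factor it as $Q\to T\to X$ with $T\in\tQ$. Lemma~\ref{lem-model}(2), applied to $0\to Q\to T\to X$, shows that $X$ is trivial.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}. The uniqueness statement also shows that the model structure of Proposition~\ref{prop-construct} does not depend on the choice of $\F$.

\section{Hovey's correspondence}\label{sec-hovey}

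We call a model structure \emph{right compatible} if it satisfies the duals of (M1)--(M3), and \emph{compatible} if it is both left and right compatible. It is \emph{exact} if the (trivial) cofibrations are exactly the inflations with (trivially) cofibrant cone, and the (trivial) fibrations are exactly the deflations with (trivially) fibrant cocone. This is Definition~3.1 of~\cite{gillespie}; in~\cite{NP} the term is \emph{admissible}. Every exact model structure is compatible.

\begin{definition}
A \emph{Hovey triple} is a triple $(\Q,\W,\R)$ such that $(\Q,\tR)$ and $(\tQ,\R)$ are complete cotorsion pairs, and such that if two terms of a conflation are in $\W$ then so is the third.
\end{definition}

By Lemma~\ref{lem-W}(2), a Hovey triple is a left Hovey triple with $\F=\E$. In particular $\W$ is closed under retracts, so it is thick and our definition agrees with the usual one.

\begin{theorem}\label{thm-hovey}
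Let $\A$ be any extriangulated category.
\begin{enumerate}
\item Sending a model structure to its triple is a bijection from compatible model structures to Hovey triples. The (trivial) cofibrations are the retracts of inflations with cone in $\Q$ (in $\tQ$). The (trivial) fibrations are the retracts of deflations with cocone in $\R$ (in $\tR$). The weak equivalences are the maps $pi$, where $i$ is an inflation with cone in $\tQ$ and $p$ is a deflation with cocone in $\tR$.
\item Every cofibration is an inflation if and only if $\Q$ is weakly idempotent complete. Every fibration is a deflation if and only if $\R$ is weakly idempotent complete.
\item The exact model structures on $\A$ are in bijection with the Hovey triples in which $\Q$ and $\R$ are weakly idempotent complete.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Given a Hovey triple, Theorem~\ref{thm-main} with $\F=\E$ gives a unique left compatible model structure with that triple. By Lemma~\ref{lem-special}(2), a deflation is a fibration exactly when its cocone is in $\R$, and a trivial fibration exactly when its cocone is in $\tR$. This gives the duals of (M1) and (M3). Proposition~\ref{prop-factor} for $(\tQ,\R)$ factors each map as a $\tQ$-inflation followed by a deflation with cocone in $\R$. This gives the dual of (M2), and also the description of the weak equivalences. The other descriptions follow from Theorem~\ref{thm-main} and its dual.

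Conversely, take a compatible model structure. Theorem~\ref{thm-main} gives $\E(\Q,\tR)=0$ and, for every $A$, conflations
\[
A\to Y\to Q,\qquad A\to R\to T
\]
with $Y\in\tR$, $Q\in\Q$, $R\in\R$ and $T\in\tQ$. Its dual gives $\E(\tQ,\R)=0$ and conflations
\[
R'\to T'\to A,\qquad Y'\to Q'\to A
\]
with $R'\in\R$, $T'\in\tQ$, $Y'\in\tR$ and $Q'\in\Q$. So both pairs are complete cotorsion pairs.

Let $A\to B\to C$ be a conflation with two terms in $\W$. By (H3) it is enough to see that its class $\delta$ lies in $\F_{\Q,\R}$. Either $A$ or $C$ is in $\W$. If $A\in\W$, use Lemma~\ref{lem-W}(1). If $C\in\W$, every map from a cofibrant object to $C$ factors through a cofibrant replacement of $C$, which lies in $\tQ$. So $\delta\in\F_{\Q,\R}$ because $\E(\tQ,\R)=0$.

(2) By Lemma~\ref{lem-basic}(2), every cofibration is an inflation if and only if the $\Q$-inflations are closed under retracts. Apply Proposition~\ref{prop-retract} to $(\Q,\tR)$. The second statement is dual.

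(3) An exact model structure is compatible, and its classes $\Q$ and $\R$ are weakly idempotent complete by (2). Conversely, suppose that $\Q$ and $\R$ are weakly idempotent complete. Then every cofibration is an inflation and every fibration is a deflation. By (1) and Lemma~\ref{lem-basic}(2) and its dual, the model structure is exact.
\end{proof}

If $\A$ is weakly idempotent complete then so are $\Q$ and $\R$, and we recover the theorems of Hovey, Gillespie, Yang, and Nakaoka and Palu.

\begin{remark}
When $\Q$ is not weakly idempotent complete, no other choice of cofibrations can do better. In any model structure on an additive category, the computation in (1) $\Rightarrow$ (2) of Proposition~\ref{prop-retract} shows that a split monomorphism between cofibrant objects is a cofibration. So if all cofibrations have cokernels, the cofibrant objects form a weakly idempotent complete category.
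\end{remark}

\section{Applications and Examples}\label{sec-examples}

\subsection{The Beligiannis--Reiten correspondence}

Hovey's correspondence is the case $\F=\E$. The other extreme is $\F=\E_{\Q}$. It gives the following result, which for weakly idempotent complete $\A$ is due to~\cite{BR,CLZ,HZZZ}.

\begin{corollary}\label{cor-BR}
Let $(\X,\Y)$ be a complete cotorsion pair in any extriangulated category $\A$, and put $\omega=\X\cap\Y$. The following are equivalent.
\begin{enumerate}
\item There is a left compatible model structure in which the cofibrant objects are $\X$ and every object is fibrant.
\item $\Y$ is closed under cones of inflations between its objects, and $\omega$ is contravariantly finite.
\end{enumerate}
In this case the model structure is unique, its trivial objects are $\Y$, and its fibrations are the maps $p$ with $\Hom(W,p)$ surjective for all $W\in\omega$. All cofibrations are inflations if and only if $\X$ is weakly idempotent complete, and all trivial fibrations are deflations if and only if $\Y$ is.
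\end{corollary}

\begin{proof}
Assume (1). By (H1) the triple is $(\X,\Y,\A)$, which gives uniqueness. By (H2), $\omega$ is contravariantly finite. By Lemma~\ref{lem-W}(1) and (H3), $\Y$ is closed under cones of inflations.

Assume (2) and put $\F=\E_{\X}$. We check that $(\X,\Y,\A)$ is a left Hovey triple. Condition (H1) is given. Since $\F(\omega,\A)=0$, a map $p$ is $\omega$-special in $(\A,\F)$ exactly when $\Hom(W,p)$ is surjective for all $W\in\omega$. So contravariant finiteness and the conflations $A\to A\to 0$ give (H2). The class $\Y$ is closed under extensions and cones. If $A\to B\to C$ is an $\F$-conflation with $B\in\Y$, then $\E(X,A)$ embeds in $\E(X,B)=0$ for all $X\in\X$, so $A\in\Y$. This gives (H3), and (H4) follows from Lemma~\ref{lem-W}(2).

By Proposition~\ref{prop-factor} and the retract argument, the trivial fibrations are the retracts of deflations with cocone in $\Y$. So the last statement follows from Lemma~\ref{lem-basic}(2), Proposition~\ref{prop-retract} and their duals.
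\end{proof}

\subsection{Left Bousfield localizations}

Conditions (M1) and (M2) depend only on the class of cofibrations, and (M3) is automatic in an exact category. So we have the following.

\begin{corollary}
On an exact category, every model structure with the same cofibrations as a left compatible one is left compatible. In particular, every left Bousfield localization of an exact model structure is given by a left Hovey triple.
\end{corollary}

\begin{example}
Let $\Lambda$ be a nonzero ring, and let $S^n$ be the chain complex with $\Lambda$ in degree $n$. The projective model structure on unbounded chain complexes is abelian, left proper and combinatorial. So its left Bousfield localization at $S^1\to 0$ exists, by Theorem~4.7 of~\cite{barwick}. The fibrant objects are the complexes with no homology in positive degrees. Thus $S^1$ is trivial and not fibrant, while $S^0$ is fibrant and not trivial. The inclusion of $S^0$ into the contractible complex $\Lambda\xrightarrow{1}\Lambda$, in degrees $1$ and $0$, is a cofibration with trivial target and trivial cokernel $S^1$. By Theorem~\ref{thm-hovey}, this model structure is not exact for any exact structure. It is not of the kind in Corollary~\ref{cor-BR} either, but Theorem~\ref{thm-main} describes it.
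\end{example}

\subsection{The hypotheses are sharp}

Let $S$ be a simple object of an abelian category $\B$, and let $\B_S$ be the full subcategory of objects not isomorphic to $S$. It is closed under extensions, so it is an exact category. It is not weakly idempotent complete, since the inclusion $S^{\oplus 2}\to S^{\oplus 3}$ has no cokernel in $\B_S$. Below, $k$ is a field.

\begin{example}
\emph{An exact model structure does not force weak idempotent completeness.} Let $(\Q,\W,\R)$ be a Hovey triple in $\B$ with $S\notin\Q\cup\R$. Then $(\Q,\W\cap\B_S,\R)$ is a Hovey triple in $\B_S$. The classes $\Q$ and $\R$ are closed under summands in $\B$, so they are weakly idempotent complete. By Theorem~\ref{thm-hovey}, $\B_S$ has an exact model structure.

For instance, let $\B$ be the finite dimensional $k$-representations of $3\to2\to1$, and write $[a,b]$ for the indecomposable supported on $a,\dots,b$. Put
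\[
\Q=\add\{[1,1],[1,2],[1,3],[3,3]\},\qquad \R=\add\{[1,1],[1,3],[2,3],[3,3]\}.
\]
The modules $[1,b]$ are projective, and $\Ext^1([3,3],M)$ is the cokernel of $M_3\to M_2$. So $\Ext^1(\Q,\R)=0$. The short exact sequences
\begin{gather*}
[1,2]\to[1,3]\to[3,3],\qquad [2,2]\to[2,3]\to[3,3],\\
[1,1]\to[1,2]\to[2,2],\qquad [1,1]\to[1,3]\to[2,3]
\end{gather*}
show that $(\Q,\R)$ is a complete cotorsion pair. So $(\Q,\B,\R)$ is a Hovey triple, and $S=[2,2]$ lies in neither $\Q$ nor $\R$. To get an example in which not every object is trivial, first take the product of $\B$ with the finitely generated $k[x]/(x^2)$-modules, carrying their Frobenius model structure.
\end{example}

\begin{example}
\emph{The conditions on $\Q$ and $\R$ are independent.} Let $\B$ be the finitely generated $k[x]/(x^2)$-modules, let $\A=\B_k$, and let $\mathcal{P}$ be the class of free modules. Each object of $\A$ embeds in a free module. After adding a free summand to the target, the cokernel lies in $\A$. So $(\A,\mathcal{P})$ is a complete cotorsion pair in $\A$, and dually so is $(\mathcal{P},\A)$. The class $\mathcal{P}$ is weakly idempotent complete and $\A$ is not. Hence each of the Hovey triples $(\A,\A,\mathcal{P})$ and $(\mathcal{P},\A,\A)$ satisfies exactly one of the two conditions. Both give compatible model structures that are not exact.
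\end{example}

\begin{example}
\emph{Condition \textup{(M3)} is not automatic outside exact categories.} Let $\A$ be the bounded derived category of finite dimensional $k$-vector spaces, which is equivalent to the category of finite dimensional graded vector spaces. Let every map be a cofibration. Let the weak equivalences be the maps inducing an isomorphism on $H^0$, and the fibrations those inducing an isomorphism on $H^n$ for all $n\neq0$. The axioms can be checked in each degree separately, where they are obvious. Every map is an inflation with cofibrant cone, so (M1) and (M2) hold. But $k[-1]\to0$ is a weak equivalence whose cone $k$ is not trivial.
\end{example}

\end{document}
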